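\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}

\title[Sharp pointwise estimates of the cooling process]{Sharp pointwise estimates of the cooling process for the inelastic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider freely cooling hard spheres with a constant coefficient of normal restitution $\alpha\in(0,1]$ and a bounded initial density of finite energy. Let $\lambda=1+(1-\alpha)t$ and $\Lambda=\min\{\lambda^2|v|^2,t|v|\}$. We prove that $f(t,v)\le C\lambda^3e^{-c\Lambda}$, with a lower bound of the same form for $t\ge1$ and bounded $v$. The constants do not depend on $\alpha$. We also obtain polynomial upper bounds with no loss of weight, and Maxwellian upper bounds. For $\alpha<1$, $t\ge1$ and bounded $v$, we determine the solution up to a constant factor:
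\[
f(t,v)\asymp t^3(1+t|v|)^{p-3}e^{-\pi t|v|},\qquad p=\frac{8}{(1+\alpha)(3-\alpha)}.
\]
Moreover, $t^{-p}e^{\pi t|v|}f(t,v)$ converges to a positive continuous function away from $v=0$. This gives the exact high-velocity tail of the homogeneous cooling states for every $\alpha\in(0,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute, spatially homogeneous gas of identical particles is described by a velocity density $f(t,v)\ge0$ that solves the Boltzmann equation
\begin{equation}\label{BE}
\partial_tf=Q(f,f)=Q^+(f,f)-f\,Lf,\qquad f(0,v)=f_0(v),
\end{equation}
for $t\ge0$ and $v\in\R^3$. The gain term $Q^+(f,f)$ counts the particles that acquire the velocity $v$ in a collision, and $Lf$ is the collision frequency. For elastic collisions the energy is conserved and $f$ relaxes to a Maxwellian.

In a granular gas, a collision multiplies the normal component of the relative velocity by $-\alpha$, where $\alpha\in(0,1]$ is the coefficient of normal restitution. If $\alpha<1$, the energy decays and $f(t)$ converges weakly to a Dirac mass. This is the \emph{cooling process}. It raises two pointwise questions: how fast does the peak of $f$ grow, and how fast does the density at a fixed nonzero velocity disappear?

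An, Jang and Lee \cite{AJL} obtained pointwise upper bounds for this problem. For $\alpha<1$ their bounds grow in time at every velocity. Here we answer both questions with matching upper and lower bounds, assuming only that $f_0$ is bounded and has finite energy.

\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$. The space $L^r_s$ has the norm $\|g\|_{r,s}=\|\la\cdot\ra^sg\|_{L^r}$, and $\|g\|_r=\|g\|_{r,0}$. We also set
\[
[g]=\|g\|_1^{2/3}\|g\|_\infty^{1/3},\qquad m_k(t)=\int_{\R^3}f(t,v)|v|^k\,dv .
\]
The ball with center $w$ and radius $r$ is $B(w,r)$, and $g_+=\max\{g,0\}$. The positive constants $c$ and $C$ may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{Known results for the elastic collisions}
Polynomially weighted $L^\infty$ bounds go back to Carleman \cite{Ca} and Arkeryd \cite{Ar}. Alonso, Gamba and Taskovi\'c \cite{AGT} gave a more recent treatment of $L^\infty$ propagation. Bobylev \cite{Bo} proved the propagation of Gaussian moments, and the creation of exponential moments is treated in \cite{ACGM}. Pulvirenti and Wennberg \cite{PW} obtained Maxwellian lower bounds. Gamba, Panferov and Villani \cite{GPV} obtained Maxwellian upper bounds through a comparison principle. For $L^r$ estimates of the elastic gain term, see \cite{HJKL}.

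\subsection{Known results for the inelastic collisions}
The Cauchy theory is due to Mischler, Mouhot and Rodriguez Ricard \cite{MMR}. For fixed $\alpha<1$, Mischler and Mouhot \cite{MM2} proved uniform $L^r$ bounds, $1<r<\infty$, in self-similar variables, and deduced Haff's law $m_2\asymp(1+t)^{-2}$. They also proved lower bounds for general solutions, and constructed self-similar profiles with
\[
a_1e^{-a_2|w|}\le G(w)\le A_1e^{-A_2|w|},
\]
building on the moment estimates of \cite{BGP}. Alonso and Lods \cite{AL} gave further proofs of Haff's law. Ernst and Brito \cite{EB} conjectured that solutions converge to a self-similar one, and this was proved for $\alpha$ close to $1$ in \cite{MM3}. An and Lee \cite{AnL} proved lower bounds on the tails in the non-cutoff case.

In the physics literature, the exponential tail of the profile was derived formally in \cite{EP,vNE}. Algebraic corrections to such tails were computed formally by Ernst, Trizac and Barrat \cite{ETB}.

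The closest work is \cite{AJL}. For $f_0\in L^\infty_s$ with $s>2$, Theorem 1.1 of that paper states that
\begin{equation}\label{old}
f(t,v)\le C\min\Big\{\frac{(1+t)^3}{1+|v|},\ \frac{1+t}{|v|^2},\ \frac{e^{C(\alpha^{-2}-1)t}}{(1+|v|)^2}\Big\}.
\end{equation}
For data below a Maxwellian, it is also shown there that
\begin{equation}\label{oldM}
f(t,v)\le C\min\big\{(1+t)^3,e^{C(\alpha^{-2}-1)t}\big\}e^{-a|v|^2}.
\end{equation}

\subsection{Preliminaries}
\subsubsection{Geometry of a collision}
Put
\[
\beta=\frac{1+\alpha}{2}\in\Big(\frac12,1\Big],\qquad \mu=\frac1\beta-1\in[0,1).
\]
Let $u=v-v_*$, and let $n$ range over a hemisphere $\Sp^2_+$. The post-collisional velocities are $v'=v-\beta(u\cdot n)n$ and $v_*'=v_*+\beta(u\cdot n)n$. They satisfy
\begin{equation}\label{energy}
|v'|^2+|v_*'|^2=|v|^2+|v_*|^2-2\beta(1-\beta)(u\cdot n)^2,\qquad |v'|\le|v|+\beta|v_*|.
\end{equation}
The measure $|u\cdot n|\,dn$ has mass $\pi|u|$. Under it, $v'$ is uniformly distributed on the sphere $S(v,v_*)$ with center and radius
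\begin{equation}\label{sphere}
o=v+\tfrac\beta2(v_*-v),\qquad \rho=\tfrac\beta2|u|.
\end{equation}
By Archimedes' theorem, $v'\cdot e$ is then uniformly distributed on an interval of length $2\rho$, for every unit vector $e$. Likewise, for every $w$,
\begin{equation}\label{arch}
|v'-w|^2\ \text{ is uniformly distributed on }\ [(D-\rho)^2,(D+\rho)^2],\quad D=|o-w|.
\end{equation}

\subsubsection{The collision operator and its Carleman representations}
We use the normalization of \cite{AJL}:
\begin{align*}
\int Q^+(g,h)\phi\,dv&=\iint\!\!\int_{\Sp^2_+}|u\cdot n|\,g(v_*)h(v)\phi(v')\,dn\,dv_*\,dv,\\
Lg(v)&=\pi\int|v-v_*|\,g(v_*)\,dv_*.
\end{align*}
A particle of velocity $y$ can acquire the velocity $v$ from a partner of velocity $x$ when
\begin{equation}\label{incid}
(y-v)\cdot(v-x)=\mu|y-v|^2 .
\end{equation}
For fixed $v$ and $y$, this defines the plane $E(v,y)$ normal to $v-y$ through the point $P=v+\mu(v-y)$. For fixed $v$ and $x$, it defines a sphere $\Sigma(v,x)$ through $v$ of diameter $|v-x|/\mu$, which is a plane if $\mu=0$. For almost every $v$,
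\begin{equation}\label{carl}
\begin{split}
Q^+(g,h)(v)&=\frac1{\beta^2}\int\frac{h(y)}{|v-y|}\int_{E(v,y)}g\,dS\,dy\\
&=\frac1{\beta^2}\int\frac{g(x)}{|v-x|}\int_{\Sigma(v,x)}h\,dS\,dx .
\end{split}
\end{equation}
The first formula is the Carleman representation of \cite{MM2,AJL}. The second follows from it by the coarea formula: on the set \eqref{incid}, the gradients of the constraint in $x$ and in $y$ have lengths $|v-y|$ and $|v-x|$.

\subsubsection{Solutions}
We always assume that
\begin{equation}\label{init}
0\le f_0\in L^\infty,\qquad \int f_0\,dv=1,\qquad\int f_0\,v\,dv=0,\qquad\int f_0|v|^2\,dv=1 .
\end{equation}
For $\alpha<1$, there is a unique nonnegative solution in $C([0,\infty);L^1_2)\cap L^1_{\rm loc}([0,\infty);L^1_3)$; see \cite[Theorem 1.2 and Remarks 1.3]{MMR} and \cite[Section 1.1]{MM2}. For $\alpha=1$, we take the unique energy-conserving solution \cite{MW}. In both cases mass and momentum are conserved, and each moment $m_k$ is bounded on compact subsets of $(0,\infty)$; see \cite[Theorem 1.3]{MM2} and \cite{MW}. We use nothing else from the Cauchy theory.

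For $0\le t_0\le t$, the solution satisfies Duhamel's formula
\begin{equation}\label{duh}
f(t)=f(t_0)e^{-\int_{t_0}^tLf}+\int_{t_0}^te^{-\int_\tau^tLf}\,Q^+(f,f)(\tau)\,d\tau .
\end{equation}
Since the momentum vanishes, the triangle, Jensen and Cauchy--Schwarz inequalities give
\begin{equation}\label{L}
\pi\max\{|v|,\,m_1-|v|\}\le Lf(t,v)\le\pi(|v|^2+m_2)^{1/2}.
\end{equation}

\subsection{Main results}
Set
\begin{gather*}
\lambda=\lambda(t)=1+(1-\alpha)t,\qquad \Lambda(t,v)=\min\{\lambda^2|v|^2,\ t|v|\},\\
q=\frac{2\log2}{\log(1+\beta^2)}\in[2,7).
\end{gather*}
Our first theorem is uniform up to and including the elastic case.

\begin{theorem}\label{T1}
Let $0<\alpha\le1$ and assume \eqref{init}. There are an absolute constant $a_*>0$ and a constant $C$, depending only on $\|f_0\|_\infty$, such that the following hold for almost every $v$.

\noindent(i) For every $t\ge0$,
\[
f(t,v)\le C\lambda^3e^{-a_*\Lambda(t,v)}.
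\]
(ii) For every $t\ge1$,
\[
f(t,v)\ge C^{-1}\lambda^3e^{-C(\Lambda(t,v)+|v|^q)}.
\]
(iii) If $f_0\in L^\infty_s$ for some $s\ge0$, then for every $t\ge0$,
\[
f(t,v)\le C(s,\|f_0\|_{\infty,s})\,\lambda^3\la\lambda v\ra^{-s}.
\]
None of the constants depends on $\alpha$.
\end{theorem}

\begin{corollary}\label{C1}
Under \eqref{init}, we have $\|f(t)\|_\infty\asymp\lambda^3$ and $m_2(t)\asymp\lambda^{-2}$ for all $t\ge0$, with constants depending only on $\|f_0\|_\infty$.
\end{corollary}

\begin{remark}
The case $s=2$ of (iii) already implies all three bounds in \eqref{old}, because $\lambda\le\min\{1+t,e^{(\alpha^{-2}-1)t}\}$. Part (iii) also removes the loss of weight pointed out in \cite{AJL}. The boundedness of $f_0$ cannot be dropped, since $f(t)\ge f_0e^{-\int_0^tLf}$.
\end{remark}

The next theorem improves \eqref{oldM}. For $\alpha=1$ it reduces to the hard-sphere bound of \cite{GPV}.

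\begin{theorem}\label{T2}
Let $0<\alpha\le1$. Assume \eqref{init} and $f_0\le e^{-a_0|v|^2+c_0}$ with $a_0>0$. Then there are $a,C>0$, depending only on $a_0$ and $c_0$, such that
\[
f(t,v)\le C\lambda^3e^{-a(\Lambda(t,v)+|v|^2)}
\]
for every $t\ge0$ and almost every $v$.
\end{theorem}

For a fixed $\alpha<1$ we find the exact exponential rate and the exact algebraic factor.

\begin{theorem}\label{T3}
Let $0<\alpha<1$, assume \eqref{init}, and put
\[
p=\frac{2}{\beta(2-\beta)}=\frac8{(1+\alpha)(3-\alpha)}\in\Big(2,\frac83\Big).
\]
(i) There is $C=C(\alpha,\|f_0\|_\infty)$ such that, for every $t\ge0$ and almost every $v$,
\[
f(t,v)\le C\big\{t^3(1+t|v|)^{p-3}+(1+t|v|)^p\big\}e^{-\pi t|v|}.
\]
(ii) Let $R>0$. For every $t\ge1$ and almost every $|v|\le R$,
\[
f(t,v)\asymp t^3(1+t|v|)^{p-3}e^{-\pi t|v|},
\]
with constants depending only on $\alpha$, $\|f_0\|_\infty$ and $R$.

\noindent(iii) There is a continuous function $\Phi:\R^3\setminus\{0\}\to(0,\infty)$ such that
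\[
t^{-p}e^{\pi t|v|}f(t,v)\longrightarrow\Phi(v)\quad\text{in }L^\infty_{\rm loc}(\R^3\setminus\{0\})\quad\text{as }t\to\infty .
\]
Near the origin, $\Phi(v)\asymp|v|^{p-3}$.
\end{theorem}

\begin{corollary}\label{C2}
Let $0<\alpha<1$. Let $0\le G\in L^1_3\cap L^\infty$ be a continuous solution of $Q(G,G)=\nabla\cdot(wG)$ with mass $1$ and momentum $0$, such as the profiles of \cite[Theorem 1.1]{MM2}. Then there is a positive continuous function $\Gamma$ on $\Sp^2$ such that
\[
G(w)=\big(\Gamma(w/|w|)+o(1)\big)\,|w|^{p-3}e^{-\pi|w|}\qquad\text{as }|w|\to\infty .
\]
\end{corollary}

\begin{remark}
A particle of speed $|v|\gg1/t$ sees the gas nearly at rest and collides at the rate $\pi|v|$. This explains the exponential. Grazing collisions of slightly faster particles refill the density at the relative rate $p/t$, which explains the factor $t^p$. Formal tail expansions of this type appear in \cite{ETB}. We know of no earlier proof.
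\end{remark}

\begin{remark}
We do not claim that the term $|v|^q$ in Theorem \ref{T1}(ii), or the second term in Theorem \ref{T3}(i), is optimal as $|v|\to\infty$. In that regime the solution depends on the tail of $f_0$. At the scale $|v|\sim1/t$ we prove two-sided bounds but not convergence, so the Ernst--Brito conjecture for general $\alpha$ is not settled here.
\end{remark}

\subsection{Outline of the rest of the article}
In Section \ref{S2} we prove a scale-invariant $L^\infty$ estimate for $Q^+$, which turns weighted $L^1$ bounds into pointwise bounds. This leads to Theorem \ref{T1}(i), (iii) and Corollary \ref{C1}. Section \ref{S3} contains the proofs of Theorem \ref{T2} and Theorem \ref{T1}(ii). In Section \ref{S4} we show that, in the tail, the gain term is essentially a local average of total mass $p/t$. We deduce Theorem \ref{T3} and Corollary \ref{C2}.

\section{$L^\infty$ estimates for the inelastic Boltzmann equation}\label{S2}

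In this section and the next, all constants are independent of $\alpha$. They may depend on $\|f_0\|_\infty$ unless they are called absolute.

We begin with the gain term. Inequality \eqref{OS} below is a form of the endpoint estimate of Oberlin and Stein \cite{OS} for the Radon transform. We include its short proof.

\begin{lemma}\label{gain}
There is an absolute constant $C_0$ such that, for $g,h\in L^1_1\cap L^\infty$,
\[
\|Q^+(g,h)\|_\infty\le C_0[g][h].
\]
Moreover, $Q^+(g,h)$ is continuous.
\end{lemma}

\begin{proof}
We may assume $g,h\ge0$. Let $\mathcal Rg(n,r)=\int_{x\cdot n=r}g\,dS$ and $g^*(n)=\|\mathcal Rg(n,\cdot)\|_\infty$. The Fourier slice theorem gives $\int_{\Sp^2}\|\partial_r\mathcal Rg(n,\cdot)\|_2^2\,dn=8\pi^2\|g\|_2^2$. Also $\|\mathcal Rg(n,\cdot)\|_1=\|g\|_1$. On the line, every $F\ge0$ satisfies $\|F\|_\infty^{3/2}\le\frac32\|F\|_1^{1/2}\|F'\|_2$. Hence
\begin{equation}\label{OS}
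\int_{\Sp^2}(g^*)^3\,dn\le C\|g\|_1\|g\|_2^2\le C[g]^3 .
\end{equation}
Writing $y=v-\ell n$ in \eqref{carl}, we get
\[
Q^+(g,h)(v)\le4\int_{\Sp^2}g^*(n)h^\flat(n)\,dn,\qquad h^\flat(n)=\int_0^\infty h(v-\ell n)\,\ell\,d\ell .
\]
Split the last integral at $\ell=r$ and optimize in $r$. This gives
\[
h^\flat(n)^{3/2}\le C\|h\|_\infty^{1/2}\int_0^\infty h(v-\ell n)\ell^2\,d\ell .
\]
Thus $\|h^\flat\|_{L^{3/2}(\Sp^2)}\le C[h]$, and H\"older's inequality proves the estimate. Continuity follows from the estimate, because $Q^+$ commutes with translations and translations are continuous in $L^1$.
\end{proof}

The same splitting gives the elementary bounds
\begin{equation}\label{newton}
\sup_w\int\frac{|g(v)|}{|v-w|}\,dv\le C[g],\qquad m_1(t)\ge c\|f(t)\|_\infty^{-1/3}.
\end{equation}

Next we control the third moment by the energy. Moment arguments for Haff's law at weak inelasticity appear in \cite{AL}. Here an explicit computation covers every $\alpha$.

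\begin{lemma}\label{mom}
With absolute constants, we have $m_1\le m_2^{1/2}\le6/\lambda$ and $m_3\le C(1+t^{-1})$. The ratio $Y=m_3/m_2^{3/2}$ satisfies $Y(t)\le\max\{Y(1),C\}$ for $t\ge1$.
\end{lemma}

\begin{proof}
Put $b=1-\beta\in[0,\frac12)$. By \eqref{energy}, $-m_2'=\frac\pi2b(1-b)\iint ff_*|u|^3$. Jensen's inequality and $|u|\le|v|+|v_*|$ then give
\begin{equation}\label{m2}
\tfrac\pi2b(1-b)\,m_2^{3/2}\le-m_2'\le\pi b(1-b)(m_3+3m_1m_2).
\end{equation}
Since $b(1-b)\ge(1-\alpha)/4$, we obtain $(m_2^{-1/2})'\ge(1-\alpha)/6$. This proves the first claim.

We have $m_3'=\frac12\iint ff_*K$, where
\[
K(v,v_*)=\frac12\int_{\Sp^2}|u\cdot n|\big(|v'|^3+|v_*'|^3-|v|^3-|v_*|^3\big)\,dn .
\]
The function $K$ is symmetric, homogeneous of degree $4$, and locally Lipschitz uniformly in $\alpha$. Hence $|K(v,v_*)-K(v,0)|\le C|v|^3|v_*|$ for $|v_*|\le|v|$. When $v_*=0$, the variable $\xi=(v\cdot n)^2/|v|^2$ is uniformly distributed on $[0,1]$ under $|u\cdot n|\,dn$. Therefore $K(v,0)=-\pi(1-\gamma)|v|^4$, where
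\begin{align*}
\gamma&=\int_0^1\big[(1-(1-b^2)\xi)^{3/2}+(1-b)^3\xi^{3/2}\big]\,d\xi\\
&=\frac25\Big(1+b^2+\frac{b^4}{1+b}+(1-b)^3\Big)\le\frac25(2-3b+4b^2).
\end{align*}
It follows that $m_3'\le-\pi(1-\gamma)m_4+Cm_1m_3$, and that
\[
1-\gamma-\tfrac32b(1-b)\ge\tfrac15-\tfrac3{10}b-\tfrac1{10}b^2\ge\tfrac1{40}.
\]
Since $m_4\ge m_3^2/m_2\ge m_3^2$, we get $m_3'\le-cm_3^2+Cm_3$. This gives the bound on $m_3$. Using also \eqref{m2}, we find
\[
\frac{Y'}{Y}=\frac{m_3'}{m_3}-\frac32\,\frac{m_2'}{m_2}\le m_2^{1/2}\Big(C-\frac\pi{40}Y\Big),
\]
which gives the bound on $Y$.
\end{proof}

The next proof uses the Gr\"onwall argument from the uniqueness theorem of \cite{MW}.

\begin{lemma}\label{rough}
For all $t\ge0$, $\|f(t)\|_\infty\le K(t):=(\|f_0\|_\infty^{1/3}+C_0t/3)^3$.
\end{lemma}

\begin{proof}
Let $g=(f-K)_+$ and $h=\min\{f,K\}$. Lemma \ref{gain} gives $Q^+(h,h)\le C_0K^{2/3}=K'$. Since $f=g+h$,
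\[
\partial_tg+g\,Lf\le Q^+(f,g)+Q^+(g,f),\qquad g(0)=0 .
\]
Let $J(t)=\sup_{\tau\le t}\|g(\tau)\|_{1,2}$. Integrating in $v$ gives $\frac d{dt}\|g\|_1\le\int g\,Lf\le CJ$, so $\|g(t)\|_1\le CtJ(t)$. Integrating against $|v|^2$ and using \eqref{energy} and Lemma \ref{mom}, we obtain
\[
\frac d{dt}\int g|v|^2\le\pi\iint g(v)f(v_*)|u||v_*|^2\le CJ+\pi m_3\|g\|_1\le C(1+t)J .
\]
Gr\"onwall's inequality gives $J=0$.
\end{proof}

By Lemmas \ref{gain} and \ref{rough}, $Q^+(f,f)$ is jointly continuous in $(t,v)$. We fix a representative of $f_0$ that obeys its assumed bounds everywhere, and we define $f$ at every point by \eqref{duh} with $t_0=0$. Then $f$ is $C^1$ in $t$, so exceptional null sets of velocities can be chosen independently of $t$. Moreover,
\begin{equation}\label{cont}
f-f_0e^{-\int_0^tLf}\quad\text{is continuous.}
\end{equation}

\begin{lemma}\label{haff}
For all $t\ge0$, $m_1\ge c/\lambda$ and $Lf(t,v)\ge\frac\pi2|v|+c/\lambda$.
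\end{lemma}

\begin{proof}
For $t\le1$, Lemma \ref{rough} and \eqref{newton} give $m_2^{1/2}\ge m_1\ge c$. Hence $Y(1)\le C$, and Lemma \ref{mom} gives $m_3\le Cm_2^{3/2}$ for $t\ge1$. By \eqref{m2}, $(m_2^{-1/2})'\le C(1-\alpha)$ for $t\ge1$, so $m_2^{1/2}\ge c/\lambda$. Then $m_1\ge m_2^2/m_3\ge c/\lambda$. Finally, \eqref{L} implies $Lf\ge\frac\pi2|v|+\frac\pi4m_1$.
\end{proof}

We turn to exponential moments. As in \cite{Bo,BGP,ACGM}, the point is that angular averaging makes the gain term small compared with the loss term. We work directly with the weight instead of summing polynomial moments.

Call $\psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if $\psi(0)=0$, $\psi(r)/r$ is nondecreasing, and $\psi(r)/r^2$ is nonincreasing. Such a function satisfies
\begin{equation}\label{subadd}
\psi\big((r^2+r_*^2)^{1/2}\big)\le\psi(r)+\psi(r_*).
\end{equation}
For $N\ge1$ we put
\[
\phi=(1+\psi/N)^N,\qquad\theta=\min\{1,\ 1/\psi+1/N\},
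\]
and we also regard these as radial functions of $v$.

\begin{lemma}\label{ang}
Let $\psi$ be admissible and $V=(|v|^2+|v_*|^2)^{1/2}$. Then
\[
\int_{\Sp^2_+}|u\cdot n|\,\phi(|v'|)\,dn\le15\pi\,V\theta(V)\phi(V).
\]
\end{lemma}

\begin{proof}
We claim that, for $0<\eta\le1$, the set $\{|v'|\ge(1-\eta)V\}$ has $|u\cdot n|\,dn$-measure at most $15\pi V\eta$. For $\eta\ge0.1$ this follows from $|u|\le\sqrt2V$. Suppose that $\eta<0.1$ and that the set is nonempty. Then $|o|\ge0.9V-\rho\ge0.19V$. On this set, $|v'|^2\in[(1-2\eta)V^2,V^2]$. By \eqref{arch}, its measure is at most
\[
\pi|u|\,\frac{2\eta V^2}{4|o|\rho}\le11\pi V\eta .
\]
This proves the claim. Since $\phi$ is nondecreasing and $\psi(\xi V)\le\xi\psi(V)$ for $\xi\le1$, the integral in the statement is at most
\[
15\pi V\int_0^1\phi(\xi V)\,d\xi\le15\pi V\int_0^1\Big(1+\frac{\xi\psi(V)}N\Big)^Nd\xi\le15\pi V\theta(V)\phi(V).\qedhere
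\]
\end{proof}

Now let $\psi(t,\cdot)$ be admissible and locally Lipschitz in $t$, and let $I(t)=\int f\phi\,dv$. The weight $\phi$ grows polynomially, so $I$ is finite for $t>0$. Suppose that, for some $\delta\in(0,\pi/2]$, $B>0$ and $N\ge2B/\delta$,
\begin{equation}\label{hyp}
\partial_t\psi(t,r)\le(\pi-2\delta)r,\qquad\int Q^+(f,f)\phi\,dv\le B\int f|v|\theta\phi\,dv .
\end{equation}
Where $\psi\ge2B/\delta$ we have $B\theta\le\delta$, and elsewhere $\theta\phi\le e^{2B/\delta}$. Since $Lf\ge\pi|v|$, it follows that for every $r>0$,
\begin{equation}\label{Iode}
I'\le-\delta\int f|v|\phi\,dv+Be^{2B/\delta}m_1\le-\delta r\big(I-e^{\psi(t,r)}\big)+Be^{2B/\delta}m_1 .
\end{equation}

For $j\in\{0,1\}$, define
\[
\Lambda_j(t,r)=\min\{\lambda^2r^2,\ tr+jr^2\},
\]
so that $\Lambda(t,v)=\Lambda_0(t,|v|)$. These functions are admissible, and
\begin{equation}\label{dtL}
\partial_t\Lambda_j\le2r\quad\text{almost everywhere.}
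\end{equation}
Indeed, the second branch has derivative $r$, and the first has derivative $2(1-\alpha)\lambda r^2$. Where the first branch is the smaller one and $t>0$, we have $(\lambda^2-j)r\le t$. Since $\lambda^2-j\ge(1-\alpha)t\lambda$, this implies $(1-\alpha)\lambda r\le1$.

\begin{lemma}\label{expmom}
There is an absolute constant $a_*\in(0,\frac12]$ such that, for $0<a\le a_*$ and all $t\ge0$,
\[
\int f(t,v)e^{a\Lambda_0(t,|v|)}\,dv\le2 .
\]
The same holds with $\Lambda_1$ in place of $\Lambda_0$, provided that $\int f_0e^{a|v|^2}\le\frac95$ and every moment of $f$ is bounded near $t=0$.
\end{lemma}

\begin{proof}
Take $\psi=a\Lambda_j$, and suppose first that every moment is bounded near $t=0$. Then $I$ is continuous on $[0,\infty)$ and $I(0)\le\frac95$. By \eqref{subadd} and the monotonicity of $\theta$,
\[
V\theta(V)\phi(V)\le\big(|v|\theta(v)+|v_*|\theta(v_*)\big)\phi(v)\phi(v_*).
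\]
By Lemma \ref{ang} and \eqref{dtL}, the conditions \eqref{hyp} hold with $\delta=1$ and $B=60\pi$ as long as $I\le2$. Choose $r=(2a)^{-1/2}/\lambda$, so that $\psi(t,r)\le\frac12$. Since $m_1\le6/\lambda$, inequality \eqref{Iode} gives
\[
\lambda I'\le-(2a)^{-1/2}(I-e^{1/2})+C ,
\]
with $C$ absolute. Because $e^{1/2}<\frac95$, the right side is negative for $\frac95\le I\le2$ if $a_*$ is small. Hence $I\le2$ for all times, and we let $N\to\infty$.

For $j=0$, the assumption near $t=0$ can be removed. Apply the argument to $f(t_0+\cdot)$ with $t_0>0$. For this solution $I(0)=1$ and $m_1(t_0+t)\le6/\lambda(t)$. Then let $t_0\to0$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{transfer}
Let $\psi(t,r)\ge0$ be nondecreasing in $r$ and locally Lipschitz in $t$. Suppose that it satisfies \eqref{subadd} and $\partial_t\psi\le r$. If $\|f_0e^{\psi(0)}\|_\infty\le B$ and $\sup_t\|f(t)e^{\psi(t)}\|_1\le B$, then $fe^\psi\le C(B)\lambda^3$.
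\end{lemma}

\begin{proof}
Let $\psi_N=\min\{\psi,N\}$ and $h=fe^{\psi_N}$. By Lemma \ref{rough}, $M(t)=\sup_{\tau\le t}\|h(\tau)\|_\infty$ is finite. By \eqref{energy} and \eqref{subadd}, $e^{\psi_N}Q^+(f,f)\le Q^+(h,h)$. Lemmas \ref{gain} and \ref{haff} give
\[
\partial_\tau h+\frac c{\lambda(t)}h\le C_0B^{4/3}M(t)^{2/3}\qquad\text{for }0\le\tau\le t .
\]
Thus $M\le B+C(B)\lambda M^{2/3}$, and so $M\le C(B)\lambda^3$. Let $N\to\infty$.
\end{proof}

Large polynomial weights need a separate argument for short times. We follow Carleman's method of integrating over planes \cite{Ca,Ar,AJL}, extended here to spheres.

\begin{lemma}\label{poly}
If $f_0\in L^\infty_s$ with $s\ge0$, then $\sup_{t\le1}\|f(t)\|_{\infty,s}\le C(s,\|f_0\|_{\infty,s})$.
\end{lemma}

\begin{proof}
For $s\le2$, apply Lemma \ref{transfer} with $\psi=s\log\la r\ra$. Assume now that $s>2$ and $t\le1$, and put $k=\max\{2,s-3\}$.

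\emph{Step 1: the mass of the tail.} We claim that
\begin{equation}\label{tail}
\int_{|v|\ge R}f(t,v)\,dv\le CR^{-k}\qquad\text{for }R\ge1 .
\end{equation}
For $s\le5$ this follows from $m_2\le1$. For $s>5$, let $\Psi(e)=(e-R^2)_+$ and $T(R)=\sup_{t\le1}\int f\Psi(|v|^2)\le1$. The function $\Psi$ is nondecreasing, superadditive and $1$-Lipschitz. Hence, for $|v_*|\le|v|$,
\[
\Psi(|v'|^2)+\Psi(|v_*'|^2)-\Psi(|v|^2)-\Psi(|v_*|^2)\le|v_*|^2\one_{|v|\ge R/\sqrt2}.
\]
It follows that
\[
\frac d{dt}\int f\Psi(|v|^2)\le2\pi\int_{|v|\ge R/\sqrt2}f|v|\le\frac CRT(R/2).
\]
Thus $T(R)\le CR^{5-s}+CR^{-1}T(R/2)$. Induction over dyadic ranges of large $R$ gives $T(R)\le CR^{5-s}$, which implies \eqref{tail}.

\emph{Step 2: integrals over spheres and planes.} Let $W(r)=\min\{\la r\ra^s,N\}$ and $M=\sup_{t\le1}\|fW\|_\infty<\infty$. For $R\ge2$ put
\[
\Theta(R)=R^{1-2k/3}\big(M/W(R)\big)^{1/3}.
\]
Apply \eqref{newton} and \eqref{tail} on dyadic shells, and sum using $2k/3>1$. This gives
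\begin{equation}\label{Theta}
\sup_{w}\int_{|v|>R/2}\frac{|v|f(t,v)}{|v-w|}\,dv\le C\Theta(R).
\end{equation}
Fix $w$. By \eqref{arch}, the density of $|v'-w|$ at the value $r$, under $|u\cdot n|\,dn$, is at most
\[
\frac{\pi r}{\beta D}\one_{r\le D+\rho}\le2\pi\Big(1+\frac{\max\{|v|,|v_*|\}}{D}\Big).
\]
If $|v'|>R$, the faster of $v$ and $v_*$ has speed greater than $R/2$. Fix the slower velocity. By \eqref{sphere}, $D$ is at least one quarter of the distance from the faster velocity to a fixed point. So \eqref{tail} and \eqref{Theta} give
\[
\int_{\Sigma\cap\{|v|>R\}}Q^+(f,f)\,dS\le C\big(R^{-k}+\Theta(R)\big)
\]
for the spheres $\Sigma$ with center $w$ and almost every radius. By the continuity of $Q^+(f,f)$ and Fatou's lemma, this holds for all spheres and all planes. For every such $\Sigma$, the integral of $\la v\ra^{-s}$ over $\Sigma\cap\{|v|>R\}$ is at most $CR^{2-s}$. Using \eqref{duh}, $Lf\ge\pi|v|$ and $k\ge s-3$, we conclude that
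\begin{equation}\label{surf}
\int_{\Sigma\cap\{|v|>R\}}f(t)\,dS\le CR^{2-s}+CR^{-1}\Theta(R).
\end{equation}

\emph{Step 3: conclusion.} Let $R\ge2$ be dyadic, $2R\le|v|<4R$, and $f_R=f\one_{|\cdot|>R}$. By \eqref{energy},
\[
Q^+(f,f)(v)\le Q^+(f_R,f)(v)+Q^+(f,f_R)(v).
\]
By \eqref{newton},
\[
\int\frac{f(x)}{|v-x|}\,dx\le R^{-1}+C[f_R]\le R^{-1}+CR^{-4/3}\le CR^{-1}.
\]
We apply the two formulas in \eqref{carl} to the two terms, and then use \eqref{surf} and \eqref{duh}. This yields
\[
f(t,v)\le CR^{-s}+CR^{-2-2k/3}\big(M/W(R)\big)^{1/3}.
\]
Since $2+2k/3\ge2s/3$, we have $R^{-2-2k/3}\le CW(R)^{-2/3}$. The velocities $|v|<4$ are covered by Lemma \ref{rough}. Hence $M\le C+CM^{1/3}$, with $C$ independent of $N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i) and (iii)]
Part (i) follows from Lemmas \ref{expmom} and \ref{transfer} with $\psi=a_*\Lambda_0$. For $t\le1$, part (iii) is Lemma \ref{poly}. For $t\ge1$ we have $\lambda\le2t$, so $\Lambda\ge\frac12\min\{|\lambda v|^2,|\lambda v|\}$. In this range, (iii) follows from (i).
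\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The bounds on $m_2$ are in Lemmas \ref{mom} and \ref{haff}. The upper bound on $\|f\|_\infty$ is Theorem \ref{T1}(i). The lower bound follows from \eqref{newton} and $m_1\le6/\lambda$.
\end{proof}

\section{Maxwellian upper bound and pointwise lower bound}\label{S3}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{poly}, every moment is bounded near $t=0$. For $a\le a_0/2$, H\"older's inequality gives
\[
\int f_0e^{a|v|^2}\le\Big(\int f_0e^{a_0|v|^2/2}\Big)^{2a/a_0}.
\]
The right side is at most $\frac95$ if $a\le a_*$ is small in terms of $a_0$ and $c_0$. Lemmas \ref{expmom} and \ref{transfer} then give $f\le C\lambda^3e^{-a\Lambda_1}$. It remains to note that $\Lambda_1\ge\frac12(\Lambda+|v|^2)$.
\end{proof}

For the lower bound we use the spreading method of \cite{Ca,PW}. Inelastic versions appear in \cite{MM2,AnL}, and the exponent $q$ is the one found in \cite{AnL}. We give the proof because we need constants that are uniform in $\alpha$.

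\begin{lemma}\label{spread}
Let $0<\eta\le\frac12$, and let $\chi$ be the indicator function of $B(v_0,r)$. Then $Q^+(\chi,\chi)\ge cr^4\eta^4$ on $B\big(v_0,(1-\eta)\sqrt{1+\beta^2}\,r\big)$, with $c$ absolute.
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $v_0=0$. The plane $E(v,y)$ meets the unit ball in a disk of area $\pi(1-d(y)^2)_+$, where
\[
d(y)=\frac{y\cdot(v-y)}{|v-y|}+\frac{|v-y|}\beta .
\]
If $|v|\le\frac12$, then $|d(y)|\le|P|\le\frac34$ for $y\in B(v,\frac14)$, and \eqref{carl} gives the claim.

Otherwise, write $|v|=\kappa\sqrt{1+\beta^2}$ with $2^{-3/2}\le\kappa\le1-\eta$. Choose $y_0$ with $|y_0|=\kappa$ and $y_0\perp v-y_0$. Then $|v-y_0|=\beta\kappa\ge\frac16$ and $d(y_0)=\kappa$. Near $y_0$, the function $d$ is Lipschitz with an absolute constant. So $|y|\le1$ and $|d(y)|\le1-\eta/2$ on $B(y_0,c\eta)$. Again \eqref{carl} gives the claim.
\end{proof}

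\begin{lemma}\label{pos}
Let $g\ge0$ solve \eqref{BE} on $[0,\frac14]$, with mass $1$, energy at most $A$, and $g(0)\le A$. Then $g(\frac14,v)\ge C^{-1}e^{-C|v|^q}$ almost everywhere, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
\emph{Step 1: a first ball.} We have $Lg\le C(1+|v|)$. Let $R=\sqrt{2A}$ and $g_0=g(0)\one_{B(0,R)}$, so that $\int g_0\ge\frac12$. Put $g_1=Q^+(g_0,g_0)$. Repeated use of \eqref{duh} gives
\[
g(t)\ge cg_0\ \ (t\ge0),\qquad g(t)\ge cg_1\ \ (t\ge\tfrac1{16}),\qquad g(t)\ge cQ^+(g_1,g_0)\ \ (t\ge\tfrac18).
\]
Choose $\delta>0$ so that $A|B(0,21\delta)|\le\frac14$, and cover $B(0,R)$ by finitely many balls of radius $\delta$ centered in $B(0,R)$. By the pigeonhole principle, two of them, $B(w_1,\delta)$ and $B(w_2,\delta)$, have $g_0$-mass at least $c$ and satisfy $|w_1-w_2|\ge20\delta$. Put
\[
o_0=w_1+\tfrac\beta2(w_2-w_1),\qquad v_0=(1-\beta)w_1+\beta o_0 .
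\]
For $y_1\in B(w_1,\delta)$ and $x_1\in B(w_2,\delta)$, the sphere $S(y_1,x_1)$ has its center within $\delta$ of $o_0$ and radius at least $4.5\delta$. For $v\in B(v_0,\delta)$ and $y\in B(w_1,\delta)$, the point $P=(v-(1-\beta)y)/\beta$ lies within $3\delta$ of $o_0$. Hence $E(v,y)$ meets all these spheres. By Archimedes' theorem, for almost every plane $E$,
\[
\int_Eg_1\,dS=\frac\pi\beta\iint g_0(y_1)g_0(x_1)\one_{E\cap S(y_1,x_1)\ne\emptyset}\,dx_1\,dy_1 .
\]
Thus \eqref{carl} gives $Q^+(g_1,g_0)\ge c$ on $B(v_0,\delta)$. We conclude that $g\ge a_0>0$ on $[\frac18,\frac14]\times B(v_0,\delta)$, with $a_0\le1$ depending only on $A$.

\emph{Step 2: iteration.} Set $r_0=\delta$ and
\[
\eta_k=2^{-k-4},\qquad r_{k+1}=(1-\eta_k)\sqrt{1+\beta^2}\,r_k,\qquad t_k=\tfrac14-2^{-k-3}.
\]
Then $r_k\asymp(1+\beta^2)^{k/2}\le2^{k/2}$. Suppose that $g\ge a_k$ on $[t_k,\frac14]\times B(v_0,r_k)$. On $B(v_0,r_{k+1})$ we have $2^{-k-4}Lg\le C$. Apply Lemma \ref{spread} and \eqref{duh} over a time interval of length $2^{-k-4}$. This gives
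\[
g\ge a_{k+1}:=c\,2^{-5k}a_k^2\qquad\text{on }[t_{k+1},\tfrac14]\times B(v_0,r_{k+1}).
\]
Therefore $\log(1/a_k)\le C2^k$. Given $v$, take the least $k$ with $|v-v_0|<r_k$. The definition of $q$ gives $2^k\le C(1+|v|^q)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Fix $t\ge1$ and put $\lambda=\lambda(t)\le2t$. The function
\[
g(\tau,w)=\lambda^{-3}f\big(t-\tfrac\lambda4+\lambda\tau,\ w/\lambda\big)
\]
solves \eqref{BE}. Since $\lambda(t-\lambda/4)\ge\lambda/2$, Corollary \ref{C1} shows that Lemma \ref{pos} applies to it. Hence
\begin{equation}\label{low}
f(t,v)\ge c\lambda(t)^3e^{-C|\lambda(t)v|^q}\qquad\text{for }t\ge1 .
\end{equation}
This proves the claim when $\lambda|v|\le1$. Assume from now on that $\lambda|v|>1$.

Suppose first that $\Lambda=\lambda^2|v|^2$. If $\alpha=1$, then $q=2$ and we are done. If $\alpha<1$, then $\lambda|v|\le t/\lambda\le(1-\alpha)^{-1}$. Since $0\le q-2\le C(1-\alpha)$,
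\[
|\lambda v|^{q}\le(1-\alpha)^{-C(1-\alpha)}|\lambda v|^2\le C\Lambda ,
\]
and \eqref{low} again proves the claim.

Suppose next that $\Lambda=t|v|$. Let $\tau\in[1,t]$ be the least time with $\lambda(\tau)|v|\ge1$. Then $\lambda(\tau)|v|\le\max\{1,2|v|\}$, so \eqref{low} gives $f(\tau,v)\ge c\lambda(\tau)^3e^{-C|v|^q}$. On $[\tau,t]$, Lemma \ref{mom} and \eqref{L} give $Lf\le C|v|$. By \eqref{duh},
\[
f(t,v)\ge c\lambda(\tau)^3e^{-C|v|^q-Ct|v|}.
\]
Finally, $\lambda(t)/\lambda(\tau)\le\lambda(t)|v|\le2t|v|$, so $\lambda(\tau)^3\ge c\lambda(t)^3e^{-t|v|}$.
\end{proof}

\section{Exact asymptotics of the tail}\label{S4}

In this section $\alpha<1$ is fixed, so that $\beta<1$ and $\mu>0$. Constants may now depend on $\alpha$. We write $z=t|v|$.

\begin{lemma}\label{allmom}
For every $a<\pi$, $\sup_{t\ge0}\int f(t,v)e^{at|v|}\,dv\le C(\alpha,a)$.
\end{lemma}

\begin{proof}
Since $\Lambda\ge(1-\alpha)t|v|-1$, Lemma \ref{expmom} gives the claim for small $a$. It therefore suffices to deduce the claim for $a\in(0,\pi)$ from the claim for $a/2$.

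Take $\psi=atr$, and work with the solution $f(t_0+\cdot)$, where $t_0>0$. If $|v_*|\le|v|$, then $V\le|v|+|v_*|/2$, and so
\[
V\theta(V)\phi(V)\le\sqrt2\,|v|\theta(v)\phi(v)\,e^{at|v_*|/2}.
\]
By Lemma \ref{ang} and the claim for $a/2$, the conditions \eqref{hyp} hold with $\delta=(\pi-a)/2$ and a constant $B$ independent of $t$, $t_0$ and $N$. Take $r=1/t$ in \eqref{Iode}, and use $m_1\le C/t$. We get $tI'\le-\delta I+C$ with $I(0)=1$. Thus $I\le C$. Let $N\to\infty$ and then $t_0\to0$.
\end{proof}

For $t>0$ and $v\neq0$, define
\[
\mathcal A_t\phi(v)=\frac t{\beta^2}\int\frac{f(t,x)}{|v-x|}\int_{\Sigma(v,x)}e^{-\pi t(|y|-|v|)}\phi(y)\,dS(y)\,dx ,
\]
where $\phi$ is now a general function. Put $\nu=t(Lf-\pi|v|)$. By \eqref{carl},
\begin{equation}\label{D}
\mathcal D\phi:=t\partial_t\phi+\nu\phi-\mathcal A_t\phi=te^{\pi z}\big(\partial_t+Lf-Q^+(f,\cdot)\big)(e^{-\pi t|\cdot|}\phi).
\end{equation}
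In particular, $\mathcal D(e^{\pi z}f)=0$. By \eqref{L} and Lemma \ref{mom},
\begin{equation}\label{nu}
0\le\nu\le\frac{\pi tm_2}{2|v|}\le\frac Cz .
\end{equation}

Given $r$ with $r/2\le|v|\le2r$, restrict the integral that defines $\mathcal A_t\phi(v)$ to the region
\begin{equation}\label{good}
|x|\le r(tr)^{-4/5},\qquad|y-v|\le r(tr)^{-2/5}.
\end{equation}
We write the restricted integral as $\int\phi\,dk_{t,v}$, where $k_{t,v}$ is a positive measure. Unless we say otherwise, $r=|v|$.

\begin{lemma}\label{conc}
There is $z_0$ such that, for $z\ge z_0$,
\begin{gather}
k_{t,v}(\R^3)=p+O(z^{-1/5}),\label{mass}\\
\Big|\mathcal A_t\phi(v)-\int\phi\,dk_{t,v}\Big|\le Ce^{-cz^{1/5}}\sup_y\frac{|\phi(y)|}{(1+t|y|)^3}.\label{rem}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=v-x$, $\eta=y-v$ and $\ell=|\eta|$. On $\Sigma(v,x)$ we have $dS=\ell\,d\ell\,d\varphi$, where $\varphi$ is the azimuth about $U$. By \eqref{incid},
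\begin{equation}\label{ident}
|y|^2-|v|^2=(1+2\mu)\ell^2+2x\cdot\eta .
\end{equation}
In the region \eqref{good}, $|U|=|v|(1+O(z^{-4/5}))$ and $|y|+|v|=2|v|(1+O(z^{-2/5}))$. Hence
\[
t(|y|-|v|)=\frac{(1+2\mu)t\ell^2}{2|v|}+O(z^{-1/5}).
\]
By Lemma \ref{allmom}, the velocities $x$ excluded by \eqref{good} have $f$-mass $O(e^{-cz^{1/5}})$. The Gaussian integral over the excluded values of $\ell$ has a relative size of the same order. Therefore
\[
k_{t,v}(\R^3)=\frac{2\pi t}{\beta^2|v|}\int_0^\infty e^{-\pi(1+2\mu)t\ell^2/(2|v|)}\,\ell\,d\ell+O(z^{-1/5}).
\]
The main term equals $2/(\beta^2(1+2\mu))=p$, which proves \eqref{mass}.

For \eqref{rem}, assume $|\phi(y)|\le(1+t|y|)^3$. The area of $\Sigma(v,x)\cap B(0,R)$ is at most
\[
\min\{4\pi R^2,\ \pi|U|^2/\mu^2\}\le2\pi R|U|/\mu .
\]
Summing over shells of thickness $1/t$, we get for every $\zeta\ge0$
\begin{equation}\label{shell}
\frac t{|U|}\int_{\Sigma(v,x)\cap\{t|y|\ge\zeta\}}(1+t|y|)^3e^{-\pi t|y|}\,dS\le C(1+\zeta)^4e^{-\pi\zeta}.
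\end{equation}
Suppose that the first condition in \eqref{good} holds and the second fails. Then $|x|\le\ell/4$ for large $z$, and \eqref{ident} gives
\[
|y|^2\ge|v|^2+\ell^2/2\ge|v|^2(1+cz^{-4/5}).
\]
So we may take $\zeta=z+cz^{1/5}$ in \eqref{shell}, and these collisions contribute at most $Cz^4e^{-cz^{1/5}}$.

If the first condition fails, then $t|x|\ge cz^{1/5}$. By \eqref{energy}, we may take $\zeta=(z-\beta t|x|)_+$. These collisions contribute at most
\[
Cz^4\int_{t|x|\ge cz^{1/5}}f(t,x)e^{\beta\pi t|x|}\,dx\le Ce^{-cz^{1/5}},
\]
where we used Lemma \ref{allmom} with $a=(1+\beta)\pi/2$.
\end{proof}

We now construct barriers. Put
\[
\omega=(1+z)^{-1/10},\qquad W_j=t^j(1+z)^{p-j}\quad\text{for }j\in\{0,3\}.
\]

\begin{lemma}\label{barrier}
Let $\chi=\chi(v)$ be bounded and Lipschitz. Then, as $z\to\infty$,
\[
\mathcal D\big(W_j(\chi\mp\omega)\big)=W_j\Big(\pm\frac1{10}z^{-1/10}+O(z^{-1/5})\Big).
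\]
The error is uniform for $v$ in bounded sets, and uniform in all $v$ if $\chi$ is constant.
\end{lemma}

\begin{proof}
Let $b=\chi\mp\omega$. Direct differentiation gives
\[
t\partial_t(W_jb)=W_j\Big(pb\pm\frac1{10}z^{-1/10}+O(z^{-1})\Big).
\]
On the support of $k_{t,v}$ we have $|y-v|\le|v|z^{-2/5}$. Hence
\[
(W_jb)(t,y)=W_j(t,v)\big(b(t,v)+O(z^{-2/5})\big).
\]
Also $|W_jb|\le Ct^j(1+t|y|)^3$ everywhere, because $p<3$. Lemma \ref{conc} therefore gives $\mathcal A_t(W_jb)=W_j(pb+O(z^{-1/5}))$. Together with \eqref{nu}, this proves the lemma.
\end{proof}

The following comparison principle is that of \cite{GPV}, also used in \cite{AJL}.

\begin{lemma}\label{comp}
Let $g(t,v)$ be locally absolutely continuous in $t\ge t_0$, with $g(t_0)\le0$ and $g_+$ locally bounded in time with values in $L^1_1$. If $\partial_tg+g\,Lf\le Q^+(f,g_+)$ almost everywhere on $\{g>0\}$, then $g\le0$ almost everywhere.
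\end{lemma}

\begin{proof}
We have $g_+(t)+\int_{t_0}^tg_+Lf\le\int_{t_0}^tQ^+(f,g_+)$. Integrate in $v$ and use $\int Q^+(f,g_+)=\int g_+Lf<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i) and (ii)]
Let $F=K(W_0+W_3)(2-\omega)e^{-\pi z}$. By Lemma \ref{barrier} and \eqref{D}, there is $z_1$, independent of $K$, such that
\[
\partial_tF+F\,Lf\ge Q^+(f,F)\qquad\text{for }z\ge z_1 .
\]
For $z\le z_1$, which includes $t=0$, we have $F\ge cK(1+t^3)$. By Theorem \ref{T1}(i), $F\ge f$ there if $K$ is large. Lemma \ref{comp}, applied to $g=f-F$, proves (i). The upper bound in (ii) follows, since $W_0\le(1+R)^3W_3$ for $t\ge1$ and $|v|\le R$.

For the lower bound we may assume $R\ge2^{10}$. Let $0\le\chi_0\le1$ be Lipschitz, equal to $1$ on $B(0,R)$ and to $0$ outside $B(0,2R)$. For $t\ge1$ set
\[
F=\delta\,W_3\big(\chi_0-\tfrac12+\omega\big)e^{-\pi z}.
\]
Then $F\le0$ for $|v|\ge2R$. By Lemma \ref{barrier}, there is $z_2$, independent of $\delta$, such that
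\[
\partial_tF+F\,Lf\le Q^+(f,F)\qquad\text{for }z\ge z_2\text{ and }|v|\le2R .
\]
Theorem \ref{T1}(ii) gives $f\ge ct^3$ on $\{t\ge1,\ z\le z_2\}$, and $f(1,\cdot)\ge c$ on $B(0,2R)$. Since $F\le\frac32\delta t^3$, we have $F\le f$ on both sets for small $\delta$. Lemma \ref{comp}, applied to $g=F-f$, gives $f\ge F$. On $B(0,R)$ this yields $f\ge\frac\delta2W_3e^{-\pi z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
Let $H=t^{-p}e^{\pi z}f$. Fix $v_0\neq0$, put $r=|v_0|$, and let $B_i=B(v_0,ir/10)$ for $1\le i\le5$. We define $k_{t,v}$ using this fixed $r$. Constants may depend on $r$, and $t$ is always large.

\emph{Step 1: localization.} By part (i), $H$ is bounded on $B_5$, and $t^pH(t,y)\le Ct^3(1+t|y|)^3$ almost everywhere. From $\mathcal D(t^pH)=0$, \eqref{nu} and Lemma \ref{conc}, we obtain
\[
t\partial_tH(t,v)=\int\big(H(t,y)-H(t,v)\big)\,dk_{t,v}(y)+O(t^{-1/5})\qquad\text{a.e. on }B_4 .
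\]
Take Lipschitz functions $0\le\chi_1,\chi_2\le1$ as follows: $\chi_1=1$ on $B_1$ with support in $B_2$, and $\chi_2=1$ on $B_3$ with support in $B_4$. Define
\[
\mathcal G_t\phi(v)=\chi_2(v)\int\big(\phi(y)-\phi(v)\big)\,dk_{t,v}(y).
\]
Since $k_{t,v}$ is supported in $B(v,Ct^{-2/5})$, the function $\hat H=\chi_1H$ satisfies
\begin{equation}\label{Hhat}
t\partial_t\hat H=\mathcal G_t\hat H+O(t^{-1/5})\qquad\text{in }L^\infty(\R^3).
\end{equation}
By \eqref{mass}, the operator $T_t=\mathcal G_t+(p+1)$ preserves positivity, and $T_t1=p+1$. It also maps null functions to null functions, as $Q^+(f,\cdot)$ does. Hence the evolution $t\partial_t\phi=\mathcal G_t\phi$ is a contraction in $L^\infty$.

\emph{Step 2: Lipschitz solutions converge.} Choose an orthonormal basis $e_1,e_2$ of $U^\perp$ that depends smoothly on $U=v-x\in B_5$. Parametrize $\Sigma(v,x)$ by $y=v+\eta$, where
\[
\eta=\frac{\mu\ell^2}{|U|^2}\,U+\ell\Big(1-\frac{\mu^2\ell^2}{|U|^2}\Big)^{1/2}(e_1\cos\varphi+e_2\sin\varphi).
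\]
Then, for $v\in B_4$,
\[
\int\phi\,dk_{t,v}=\iiint\kappa\,\phi(y)\,f(t,x)\,\ell\,d\ell\,d\varphi\,dx,\qquad\kappa=\frac{t\,e^{-\pi t(|y|-|v|)}}{\beta^2|U|},
\]
and the domain of integration \eqref{good} does not depend on $v$. For fixed $(x,\ell,\varphi)$ we have $|D_v\eta|\le C\ell\le Ct^{-2/5}$. By \eqref{ident},
\[
|\nabla_v(|y|-|v|)|\le C(\ell^2+|x|\ell)\le Ct^{-4/5}.
\]
Thus $|\nabla_v\log\kappa|\le Ct^{1/5}$, and so
\begin{equation}\label{lip}
\Lip(T_t\phi)\le(p+1)(1+Ct^{-2/5})\Lip(\phi)+Ct^{1/5}\|\phi\|_\infty .
\end{equation}
Let $\tilde H(t_0)$ be bounded and Lipschitz. Picard iteration solves $t\partial_t\tilde H=\mathcal G_t\tilde H$ for $t\ge t_0$ in the class of bounded Lipschitz functions, and
\[
t^{p+1}\tilde H(t)=t_0^{p+1}\tilde H(t_0)+\int_{t_0}^t\tau^pT_\tau\tilde H(\tau)\,d\tau .
\]
The solution stays bounded by $\|\tilde H(t_0)\|_\infty$. Since $\int^\infty\tau^{-7/5}d\tau<\infty$, estimate \eqref{lip} and Gr\"onwall's inequality give $\Lip(\tilde H(t))\le C't^{1/5}$, where $C'$ may depend on $t_0$ and $\tilde H(t_0)$. Consequently,
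\[
|\partial_t\tilde H|\le Ct^{-1}\,t^{-2/5}\Lip(\tilde H(t))\le CC't^{-6/5}.
\]
Hence $\tilde H(t)$ converges uniformly to a continuous function.

\emph{Step 3: approximation.} By \eqref{cont} and $Lf\ge\pi|v|$, the function $\hat H(t_0)$ is within $\|f_0\|_\infty t_0^{-p}$ of a continuous function with compact support. So we can choose a bounded Lipschitz $\tilde H(t_0)$ with $\|\tilde H(t_0)-\hat H(t_0)\|_\infty\le Ct_0^{-p}$. By \eqref{Hhat} and the contraction property,
\[
\sup_{t\ge t_0}\|\hat H(t)-\tilde H(t)\|_\infty\le Ct_0^{-1/5},
\]
with $C$ independent of $t_0$. Since $t_0$ is arbitrary, $\hat H(t)$ is Cauchy in $L^\infty$ as $t\to\infty$. Its limit is a uniform limit of continuous functions. This defines a continuous $\Phi$ on $B_1$, and hence on $\R^3\setminus\{0\}$.

Finally, letting $t\to\infty$ in part (ii) gives $\Phi(v)\asymp|v|^{p-3}$ on $0<|v|\le R$, for every $R$. In particular, $\Phi>0$.
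\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $\tau^2=\int G|w|^2\,dw$ with $\tau>0$. Then $f(t,v)=(t+\tau)^3G((t+\tau)v)$ is the solution of \eqref{BE} for an initial datum that satisfies \eqref{init}. Since $f$ is continuous, the convergence in Theorem \ref{T3}(iii) is uniform on $\{|v|=1\}$. Writing $w=(t+\tau)v$ gives the claim with $\Gamma=e^{\pi\tau}\Phi|_{\Sp^2}$.
\end{proof}

\end{document}
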